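\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bisectional curvature on a compact fibration]{Negative holomorphic bisectional curvature on the base and the total space of a compact fibration}
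\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the relative K\"ahler form of a compact fibration induces a Griffiths negative metric on the relative tangent bundle. We prove, with no assumption on the base, that the base and the total space admit Hermitian metrics of negative holomorphic bisectional curvature. For the base, it suffices that the family be effectively parametrized and have ample relative cotangent bundle. We also show that a question of To and Yeung has a negative answer in every base dimension and every fiber dimension at least two, even if a neighborhood of each fiber is negatively curved. Finally, we construct an effectively parametrized family of negatively curved surfaces over a hyperbolic curve whose total space has no Hermitian metric of nonpositive holomorphic bisectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

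Negative holomorphic bisectional curvature is among the strongest forms of hyperbolicity in complex geometry, and one would like to know how it behaves in families. Throughout, a \emph{compact fibration} $p:\X\to\B$ is a holomorphic submersion of compact connected complex manifolds with connected fibers $X_b$. We write $m=\dim\B\ge1$ and $n=\dim X_b\ge1$. The fibration is \emph{effectively parametrized} if its Kodaira--Spencer map is injective at every point. A \emph{relative K\"ahler form} is a closed real $(1,1)$-form on $\X$ that is positive on each fiber. The curvature of a Hermitian metric always means its Chern curvature.

The first examples are the Kodaira surfaces \cite{Kod}. On these, Cheung \cite{Che} found K\"ahler metrics of negative holomorphic sectional curvature, and Tsai \cite{Tsa} found Hermitian metrics of negative holomorphic bisectional curvature. To and Yeung \cite{TY} obtained K\"ahler metrics with the latter property, and they asked the following question.

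\begin{problem}\label{prob}
Suppose that the base and the fibers of a non-trivial fibration have K\"ahler metrics of negative holomorphic bisectional curvature. Does the total space have one?
\end{problem}

Wan \cite[Theorem 1.2]{Wan1} constructed such a metric on $\X$ under two hypotheses. The first is that a relative K\"ahler form induces a Griffiths negative metric on $T_{\X/\B}$. This is a necessary condition, since curvature decreases in subbundles. The second is that $\B$ has a K\"ahler metric of negative holomorphic bisectional curvature. Curvature increases in quotient bundles, so the second hypothesis appears to be independent of the first. Our main result shows that the negativity of the base is in fact a consequence of the first hypothesis.

\begin{theorem}\label{thm:main}
Let $p:\X\to\B$ be a compact fibration with a relative K\"ahler form $\omega_\X$ that induces a Griffiths negative metric on $T_{\X/\B}$. Then $\B$ admits a Hermitian metric of negative holomorphic bisectional curvature. For any such metric $\omega_\B$ and all large $k$, the form $k\,p^*\omega_\B+\omega_\X$ is a Hermitian metric of negative holomorphic bisectional curvature on $\X$.
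\end{theorem}

When $\omega_\B$ is K\"ahler, the last assertion is Wan's theorem. The existence of $\omega_\B$ follows from a more general statement, whose hypotheses are algebraic.

\begin{theorem}\label{thm:base}
Let $p:\X\to\B$ be an effectively parametrized compact fibration such that $T^*_{\X/\B}$ is ample. Then $\B$ admits a Hermitian metric of negative holomorphic bisectional curvature.
\end{theorem}

\begin{corollary}\label{cor}
If $\X$ has ample cotangent bundle, then the base of every compact fibration $\X\to\B$ admits a Hermitian metric of negative holomorphic bisectional curvature. Thus both the existence of such a metric and the ampleness of the cotangent bundle pass from the total space to the base.
\end{corollary}

\begin{remark}
For general canonically polarized families, the methods of \cite{Sch,TY2,BPW} give Finsler metrics of negative holomorphic \emph{sectional} curvature on the base. The result closest to Theorem \ref{thm:base} is due to X.~Wang \cite[\S1.3]{Wang}. He obtains a possibly singular Griffiths seminegative metric on $T_\B$ when $T^*_{\X/\B}$ is $(n-1)$-semipositive with respect to a K\"ahler form. Our proof combines Le Potier's isomorphism \cite{LP} with the curvature calculation for higher direct images of Berndtsson--P\u aun--Wang \cite{BPW} and Naumann \cite{Nau}. Note that an ample bundle need not carry a Griffiths semipositive metric \cite{DX}.
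\end{remark}

We next turn to Problem \ref{prob}. For effectively parametrized families of curves the answer is positive \cite{TY,Wan1}. Wan \cite{Wan2} recently gave an effectively parametrized counterexample with $m=1$ and $n=2$, by making a ramified base change in a family of curves. Using the same mechanism, we settle all remaining dimensions. We also show that the Griffiths negativity in Theorem \ref{thm:main} cannot be replaced by negativity of the total space near each fiber.

\begin{theorem}\label{thm:all}
For all $m\ge1$ and $n\ge2$ there is an effectively parametrized compact fibration $p:\X\to\B$ of projective manifolds with the following properties.
\begin{enumerate}
\item[(i)] $\B$ has a K\"ahler metric of negative holomorphic bisectional curvature, and some relative K\"ahler form restricts to such a metric on every fiber.
\item[(ii)] Every point of $\B$ has a neighborhood $U$ such that $p^{-1}(U)$ has a K\"ahler metric of negative holomorphic bisectional curvature.
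\item[(iii)] $T^*_{\X/\B}$ is not ample. In particular, $\X$ has no Hermitian metric of negative holomorphic bisectional curvature.
\end{enumerate}
\end{theorem}

These total spaces still have K\"ahler metrics of nonpositive holomorphic bisectional curvature (Remark \ref{rem:nonpos}), so one might hope that only strictness can fail. A different construction rules this out.

\begin{theorem}\label{thm:semi}
There is an effectively parametrized compact fibration $p:\X\to\B$ of a projective threefold over a curve that satisfies {\rm (i)} above, but such that $\X$ has no Hermitian metric of nonpositive holomorphic bisectional curvature.
\end{theorem}

\begin{remark}
Two questions are left open. We do not know whether $\omega_\B$ in Theorem \ref{thm:main} can always be chosen K\"ahler. Also, we prove Theorem \ref{thm:semi} only for fibers of dimension two.
\end{remark}

The paper is arranged as follows. Section \ref{sec:pre} expresses negative bisectional curvature as a condition that is linear in the metric. Section \ref{sec:cur} contains the proofs of Theorems \ref{thm:base} and \ref{thm:main} and of Corollary \ref{cor}. The examples of Theorems \ref{thm:all} and \ref{thm:semi} are constructed in Section \ref{sec:app}.

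\section{Griffiths negativity and a perturbation lemma}\label{sec:pre}

Repeated indices are summed. A Hermitian holomorphic vector bundle $E$ is \emph{Griffiths negative} if $\langle R(v,\bar v)e,e\rangle<0$ for all nonzero $(1,0)$-vectors $v$ and all nonzero $e\in E$. For a holomorphic section $e(t)$ along a disc with tangent vector $v$, we have
\begin{equation}\label{eq:bochner}
\p_t\p_{\bar t}|e|^2=-\langle R(v,\bar v)e,e\rangle+|\nabla_te|^2 .
\end{equation}
So Griffiths negativity means that $|e|^2$ is strictly plurisubharmonic on $E$ away from the zero section. It implies that $E^*$ is ample, that is, the tautological line bundle on the bundle of lines in $E$ is negative. If $E^*$ is ample, then the pullback of $E$ by a nonconstant map from a compact connected curve has no nonzero section.

A Hermitian metric on a manifold $M$ has \emph{negative holomorphic bisectional curvature} if it makes $T_M$ Griffiths negative. From now on we call such a metric \emph{negatively curved}.

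For a real $(1,1)$-form $\alpha=\ii\alpha_{i\bar k}dz^i\wedge d\bar z^k$, let $\hat\alpha(u)=\alpha_{i\bar k}u^i\bar u^k$. This is a function on $T_M$.

\begin{definition}
The \emph{jet} of a holomorphic germ $\gamma:(\mathbb C^2,0)\to M$ consists of the point $\gamma(0)$ and the triple $j=(u,v,w)=(\gamma_s,\gamma_t,\gamma_{st})(0)$, written in local coordinates. We put
\[
Q_\alpha(j)=\p_t\p_{\bar t}\,\hat\alpha(\gamma_s)\big|_{s=t=0}.
\]
The jet is \emph{admissible} if $u\ne0$ and $(v,w)\ne0$. It is \emph{null} if $w=0$ and at least one of $u,v$ is zero.
\end{definition}

Thus $Q_\alpha(j)$ is the Levi form of $\hat\alpha$ at $u\in T_M$ in the direction $(v,w)$. It is linear in $\alpha$, and $Q_{f^*\alpha}(j)=Q_\alpha(f_*j)$ for holomorphic maps $f$. We shall use the following facts.

\begin{enumerate}
\item[(Q1)] A form $\alpha$ is a negatively curved Hermitian metric if and only if $Q_\alpha>0$ on all admissible jets. In that case $Q_\alpha\ge0$ on all jets, with equality exactly on the null ones. This follows from \eqref{eq:bochner} and from $Q_\alpha(u,0,w)=\hat\alpha(w)$.
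\item[(Q2)] If $\alpha=\ddb\phi$ locally, then
\[
Q_\alpha(j)=\delta\bar\delta\phi,\qquad \delta=u^iv^k\p_i\p_k+w^i\p_i .
\]
In particular, $Q_\alpha$ is symmetric in $u$ and $v$ when $\alpha$ is closed. The jet is null if and only if $\delta=0$, and $f_*j$ is null if and only if $\delta(g\circ f)=0$ for all holomorphic germs $g$.
\end{enumerate}

\begin{lemma}\label{lem:pert}
Let $f:M\to M'$ be holomorphic, let $\omega'$ be a negatively curved Hermitian metric on $M'$, and let $K\subset M$ be compact. Let $\beta$ be a real $(1,1)$-form on $M$ such that $Q_\beta(j)>0$ for every admissible jet $j$ over $K$ with $f_*j$ null. Then for all small $\ep>0$ the form $f^*\omega'+\ep\beta$ is a negatively curved Hermitian metric near $K$.

If $M=K$ is the total space of a compact fibration, and the hypothesis holds for the jets of germs lying in fibers, then the conclusion holds on every fiber.
\end{lemma}

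\begin{proof}
Rescaling $s$ and $t$ multiplies $Q$ by a positive factor. So it suffices to consider jets for which $u$ and $(v,w)$ have unit length for some auxiliary metrics. Over $K$ these jets form a compact set, and so do those among them that lie in fibers. On either set $Q_{f^*\omega'}\ge0$, and $Q_\beta>0$ on an open neighborhood of the zero set of $Q_{f^*\omega'}$. Outside that neighborhood $Q_{f^*\omega'}$ has a positive lower bound and $Q_\beta$ is bounded. Now apply (Q1).
\end{proof}

The next lemma is a higher-dimensional form, for double covers, of the calculation for surfaces in \cite[\S1.2]{Wan2}. Related results on branched covers are in \cite{Spu,Zhe}.

\begin{lemma}\label{lem:cover}
Let $\pi:M\to M'$ be a double cover branched along a smooth divisor, with ramification divisor $S\subset M$. Let $\sigma$ be the canonical section of $\OO(S)$. Give $\OO(S)$ a metric whose restriction to $S$ has negative curvature, and put $\beta=\ddb|\sigma|^2$. Then $Q_\beta(j)>0$ for every admissible jet $j$ with $\pi_*j$ null.
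\end{lemma}

\begin{proof}
Such a jet lies over a point of $S$. Choose coordinates centered there with $\pi(z,\eta)=(z,\eta^2)$, and write $|\sigma|^2=|\eta|^2e^\varphi$. By (Q2), $\delta$ annihilates $z^i$, $z^iz^k$ and $\eta^2$. Hence $\delta=(A+\p_\tau)\p_\eta$, with $A\in\mathbb C$ and $\tau\in T_S$ not both zero. Therefore
\[
Q_\beta(j)=e^\varphi\bigl(|A+\varphi_\tau|^2+\varphi_{\tau\bar\tau}\bigr)>0.\qedhere
\]
\end{proof}

\section{Curvature of the base and the total space}\label{sec:cur}

\subsection{Subharmonicity of $L^2$-norms}

The following proposition is a variant of the seminegativity theorem of \cite[Theorem 1.1]{BPW}; see also \cite{Nau}. We include a proof because we need smoothness and strict positivity, and the dimension of the cohomology groups may jump. We use the Hodge theory of \cite[Chapters VI and VII]{Dem}.

\begin{proposition}\label{prop:sub}
Let $q:P\to U$ be a proper holomorphic submersion with fibers $P_t$ of dimension $d$. Let $L$ be a Hermitian line bundle on $P$ such that $\Omega=-\ii\,\Theta(L)$ is a K\"ahler form. Let $u$ be a $\db$-closed $L$-valued $(r,s)$-form on $P$, with $r+s=d$. Denote by $N(t)$ the squared $L^2$-norm of the harmonic part of $u|_{P_t}$. Then $N$ is smooth. If $U$ is a disc and $N(0)>0$, then $\p_t\p_{\bar t}N(0)>0$.
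\end{proposition}

\begin{proof}
\textbf{Step 1: identities on a fiber.}
Write $\omega=\Omega|_{P_t}$, let $\Lambda$ be the adjoint of $\omega\wedge$, and let $D'+\db$ be the Chern connection. Thus $D'\db+\db D'=\ii\,\omega\wedge$. On forms of degree $k$, the Bochner--Kodaira--Nakano identity reads
\begin{equation}\label{eq:BKN}
\Box''=\Box'+(d-k).
\end{equation}
So a harmonic form $u_0$ of degree $d$ satisfies $D'u_0=0$, and hence $\omega\wedge u_0=0$. In degrees less than $d$, the operator $\Box''$ has an inverse $G$. It depends smoothly on $t$ by \cite{KS}, since the kernel is zero for every $t$.

For a form $a$ of degree at most $d$, the form $a-\db G\db^*a$ is $\db^*$-closed. Applied to $u|_{P_t}$, this formula gives the harmonic part. Hence $N$ is smooth.

We claim that, for a form $a$ of degree $d-1$,
\begin{equation}\label{eq:prim}
\db^*a=0\ \text{ and }\ \omega\wedge\db a=0
\quad\Longrightarrow\quad a\text{ and }D'a\text{ are primitive.}
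\end{equation}
The K\"ahler identities $[\Lambda,\db]=-\ii D'^*$ and $[\Lambda,\db^*]=0$ give
\[
[\Lambda,\Box'']=-\ii\,(D'\db+\db D')^*=-\Lambda .
\]
The form $\db a$ has degree $d$, so it is primitive. Therefore
\[
(\Box''-1)\Lambda a=\Lambda\db^*\db a=\db^*\Lambda\db a=0 .
\]
Since $\Lambda a$ has degree $d-3$, \eqref{eq:BKN} forces $\Lambda a=0$. Then $\Lambda D'a=D'\Lambda a+\ii\,\db^*a=0$, which proves \eqref{eq:prim}.

\smallskip
\textbf{Step 2: choice of the representative.}
Let $U$ be a disc, and let $V$ be the lift of $\p/\p t$ that is $\Omega$-orthogonal to the fibers. Extend the fiberwise forms $G\db^*(u|_{P_t})$ to a smooth $(r,s-1)$-form on $P$, and subtract its $\db$ from $u$. We may then assume that every $u|_{P_t}$ is harmonic. In particular, $D'u$ and $\Omega\wedge u$ restrict to zero on all fibers.

Let $u_0,u_1,u_2,w_1,w_2$ be the restrictions to $P_0$ of
\[
u,\qquad \iota_Vu,\qquad \iota_{\bar V}u,\qquad \iota_VD'u,\qquad \iota_{\bar V}D'u .
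\]
Adding $\db(dt\wedge a_1+d\bar t\wedge a_2)$ to $u$ does not change its restrictions to the fibers, and it replaces $u_i$ by $u_i-\db(a_i|_{P_0})$. By Step 1 we may therefore assume that $\db^*u_1=\db^*u_2=0$.

Since $\Omega\wedge u$ vanishes on the fibers, we can write
\[
\Omega\wedge u=dt\wedge A_1+d\bar t\wedge A_2 .
\]
Contracting with $V$ and $\bar V$ gives $A_i|_{P_0}=\omega\wedge u_i$. Now apply $\db$ or $D'$ to the displayed equation, contract with $V$ or $\bar V$, and restrict to $P_0$. We obtain
\[
\omega\wedge\db u_i=0,\qquad \omega\wedge w_i=-\omega\wedge D'u_i\qquad(i=1,2).
\]
By \eqref{eq:prim}, all of $u_0,u_1,u_2,w_1,w_2$ are primitive on $P_0$.

\smallskip
\textbf{Step 3: the Hessian.}
Let $\{\cdot,\cdot\}$ be the sesquilinear pairing on $L$-valued forms, and put $c_k=(-1)^s(\ii)^{k^2}$. The Hodge--Riemann relations on the fibers give $N=q_*(c_d\{u,u\})$. Using $\db u=0$ and $\db D'u=\ii\,\Omega\wedge u$, we find
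\begin{equation}\label{eq:hess}
\ddb\bigl(c_d\{u,u\}\bigr)=c_{d+1}\{D'u,D'u\}+c_d\,\Omega\wedge\{u,u\}.
\end{equation}
Along $P_0$, regard forms on the fiber as forms on $P$ that annihilate $V$ and $\bar V$. Then $\Omega=\omega+\kappa\ii\,dt\wedge d\bar t$ with $\kappa>0$, and
\begin{align*}
u&=u_0+dt\wedge u_1+d\bar t\wedge u_2+dt\wedge d\bar t\wedge u_3,\\
D'u&=dt\wedge w_1+d\bar t\wedge w_2+dt\wedge d\bar t\wedge w_3 .
\end{align*}
The form $w_3$ does not contribute to \eqref{eq:hess}. Neither does $u_3$, because $\omega\wedge u_0=0$. Once these two terms are removed, $u$ and $D'u$ are primitive for $\Omega$, of types $(r,s)$ and $(r+1,s)$.

By the Hodge--Riemann relations in dimension $d+1$, the first term on the right of \eqref{eq:hess} is nonnegative, and the second is at least $|u_0|^2\,\Omega^{d+1}/(d+1)!$. Integration over $P_0$ gives
\[
\p_t\p_{\bar t}N(0)\ge\int_{P_0}\kappa\,|u_0|^2\,\frac{\omega^d}{d!}>0.\qedhere
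\]
\end{proof}

\subsection{Definition and curvature of the metric on the base}

Let $E$ be a holomorphic vector bundle of rank $n$ on a complex manifold $Y$. Let $\pi:P\to Y$ be the bundle of lines in $E$, and let $L\subset\pi^*E$ be the tautological line bundle. We need the following form of Le Potier's isomorphism \cite{LP}:
\begin{equation}\label{eq:LP}
H^{n-1,n}(P,L)\cong H^1(Y,E).
\end{equation}
To see it, filter $\Omega_P^{n-1}$ with graded pieces $\pi^*\Omega^i_Y\otimes\Omega_{P/Y}^{n-1-i}$. By Bott's formula, $H^l(\mathbb P^{n-1},\Omega^k(-1))=0$ unless $k=l=n-1$. So the projection $\Omega_P^{n-1}\otimes L\to K_{P/Y}\otimes L$ induces isomorphisms on all direct images. By relative Serre duality, the only nonzero direct image is
\[
R^{n-1}\pi_*(K_{P/Y}\otimes L)=(\pi_*L^{-1})^*=E .
\]
The Leray spectral sequence gives \eqref{eq:LP}. This description also shows that \eqref{eq:LP} commutes with restriction to submanifolds of $Y$.

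\begin{proof}[Proof of Theorem \ref{thm:base}]
Take $Y=\X$ and $E=T_{\X/\B}$. By ampleness, $L$ has a metric for which $\Omega=-\ii\,\Theta(L)$ is K\"ahler. The fibers $P_b$ of $q=p\circ\pi$ have dimension $d=2n-1$. Thus the bidegree $(n-1,n)$ in \eqref{eq:LP} has total degree exactly $d$. This is where we use that the rank of $E$ equals the fiber dimension.

For $\xi\in T_b\B$, the Kodaira--Spencer class of $\xi$ corresponds under \eqref{eq:LP} to a class in $H^{n-1,n}(P_b,L)$. Define $\|\xi\|$ to be the $L^2$-norm of its harmonic representative. Since $p$ is effectively parametrized, this is a positive definite Hermitian norm on $T_b\B$.

A holomorphic vector field $\xi$ on an open set $U\subset\B$ has a Kodaira--Spencer class in $H^1(p^{-1}(U),T_{\X/\B})$. Apply \eqref{eq:LP} with $Y=p^{-1}(U)$. We get a $\db$-closed $L$-valued $(n-1,n)$-form $u$ on the \emph{total space} $q^{-1}(U)$, whose restriction to $P_b$ represents the class of $\xi(b)$. By Proposition \ref{prop:sub}, $\|\xi\|^2$ is smooth. So we have defined a smooth Hermitian metric on $\B$.

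Given nonzero $\xi_0,v\in T_b\B$, choose a holomorphic extension $\xi$ of $\xi_0$ with $\nabla\xi(b)=0$, and an embedded disc tangent to $v$. Apply Proposition \ref{prop:sub} over this disc. By \eqref{eq:bochner},
\[
-\langle R(v,\bar v)\xi_0,\xi_0\rangle=\p_t\p_{\bar t}\|\xi\|^2(0)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The quotient $T^*_{\X/\B}$ of $T^*_\X$ is ample. Also $H^0(X_b,T_\X|_{X_b})=0$, so the Kodaira--Spencer map is injective. Hence Theorem \ref{thm:base} applies.
\end{proof}

\subsection{Negativity on the total space}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\begin{equation}\label{eq:vert}
Q_{\omega_\X}(j)>0\quad\text{for every admissible jet $j$ with $p_*j$ null.}
\end{equation}
Use coordinates in which $p$ is a linear projection. Then $w$ is vertical, and so is at least one of $u,v$.
\begin{itemize}
\item If $u$ is vertical, then $(v,w)$ is tangent at $u$ to the submanifold $T_{\X/\B}\subset T_\X$. On this submanifold $\hat\omega_\X$ is strictly plurisubharmonic away from the zero section.
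\item If $v$ is vertical and nonzero, the symmetry in (Q2) reduces us to the first case.
\item If $v=0$, then $Q_{\omega_\X}(j)=\hat\omega_\X(w)>0$.
\end{itemize}
This proves \eqref{eq:vert}.

Next, $p$ is effectively parametrized. Otherwise some $\xi\ne0$ in $T_b\B$ lifts to a holomorphic section $V$ of $T_\X|_{X_b}$. The Levi form of the function $\hat\omega_\X(V)$ on $X_b$ in a direction $v\neq0$ is $Q_{\omega_\X}(V,v,\p_vV)$. This jet projects to the null jet $(\xi,0,0)$. By \eqref{eq:vert}, $\hat\omega_\X(V)$ is strictly plurisubharmonic on the compact manifold $X_b$, which is impossible.

Since $T^*_{\X/\B}$ is ample, Theorem \ref{thm:base} provides $\omega_\B$. The last assertion follows from \eqref{eq:vert} and Lemma \ref{lem:pert}, with $f=p$, $\beta=\omega_\X$ and $\ep=1/k$.
\end{proof}

\section{Applications to the problem of To and Yeung}\label{sec:app}

\subsection{Towers of curves}

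By a \emph{tower} we mean a projective manifold obtained from a point by successive fibrations whose fibers are curves of genus at least two. Towers are aspherical. By Stein factorization, a connected finite \'etale cover of a tower is a tower. The next lemma is an instance of Serre's theory of good groups \cite[I.2.6]{Ser}.

\begin{lemma}\label{lem:root}
Let $k\ge1$. Every line bundle on a tower $W$ acquires a $k$-th root on some connected finite \'etale cover.
\end{lemma}

\begin{proof}
By the Kummer sequence, it suffices to show that every class in $H^2(W,A)$, with $A$ a finite abelian group, is killed by a finite cover. We use induction on the dimension.

Let $W\to W_1$ be the last fibration, with fiber $F$. Let $K$ be the kernel of $\pi_1(F)\to H_1(F,\mathbb Z/|A|)$. Then $\pi_1(W)/K$ is an extension of $\pi_1(W_1)$ by a finite abelian group. After passing to a finite cover of $W_1$ it is central. By induction, it splits on a further cover.

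A splitting defines a finite cover of $W$ whose fiber $F'$ has degree over $F$ divisible by $|A|$. On this cover our class vanishes on $F'$. In the Leray spectral sequence it then defines an element of $H^1(W_1,H^1(F',A))$. The coefficients are finite, so a finite cover of $W_1$ kills this element. The class now comes from $H^2(W_1,A)$, and induction applies again.
\end{proof}

We shall use the following known result; see \cite[Remark 1]{TY} and \cite[Corollary 1.4]{Wan1}.

\begin{theorem}\label{thm:curves}
Consider an effectively parametrized compact fibration by curves of genus at least two. If the base has a negatively curved K\"ahler metric, then so does the total space.
\end{theorem}

We now recall the construction of Kodaira \cite{Kod} and Parshin \cite{Par}. Let $Y$ be a tower with a negatively curved K\"ahler metric. Let $f:Y\to T$ be a submersion whose fibers are disjoint unions of curves of genus at least two. The component of $Y\times_TY$ containing the diagonal is a tower. By Lemma \ref{lem:root}, it has a connected finite \'etale cover $W$ on which the line bundle of the diagonal has a fourth root. Let
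\[
Y^{++}\longrightarrow Y^+\longrightarrow W
\]
be the associated cyclic covers of $W$, of degrees four and two. Let $R\subset Y^+$ be the ramification divisor over $W$. Then $Y^{++}\to Y^+$ is a double cover branched along $R$.

Denote by $\ell,r:Y^+\to Y$ the two projections. The map $(\ell,r):Y^+\to Y\times_TY$ is finite, and it is \'etale away from $R$. Near $R$ there are coordinates in which
\[
f(\tau,z)=\tau,\qquad \ell(\tau,z,\eta)=(\tau,z),\qquad r(\tau,z,\eta)=(\tau,z+\eta^2).
\]
We have the following properties.

\begin{enumerate}
\item[(T1)] The maps $\ell$ and $r$ are submersions, their restrictions to $R$ are \'etale, and $d\ell=dr$ at the points of $R$.
\item[(T2)] The map $r$ sends each component $F$ of $\ell^{-1}(y)$ onto the component through $y$ of a fiber of $f$. Hence $F$ meets $R$ and has genus at least two.
\item[(T3)] $Y^+$ is a tower with a negatively curved K\"ahler metric, and the conormal bundle $N_R^{-1}$ is ample.
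\end{enumerate}

Only (T3) needs proof. Suppose that $\xi\in T_yY$ lifts under $\ell$ to a holomorphic section $V$ of $T_{Y^+}|_F$. Then $dr(V)$ is a section of $r^*T_Y|_F$, so it vanishes. At a point of $F\cap R$ we get $\xi=d\ell(V)=dr(V)=0$. So Theorem \ref{thm:curves} applies to the Stein factorization of $\ell$, whose base is \'etale over $Y$. Finally, $N_R\cong\ker d\ell|_R$ is a subbundle of a Griffiths negative bundle.

\subsection{Counterexamples in all dimensions}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $Y_0$ be a point, let $Y_1$ be a curve of genus at least two, and let $\ell_1:Y_1\to Y_0$ be the constant map. Define $Y_{i+1}=Y_i^+$ using $f=\ell_i$. It comes with maps $\ell_{i+1},r_{i+1}:Y_{i+1}\to Y_i$ and a divisor $R_{i+1}$. Put $d=m+n$ and
\[
\X=Y_d\times_{Y_{d-1}}Y_{d-2}^{++},\qquad p_0=r_{m+1}\circ\dots\circ r_d:Y_d\to Y_m ,
\]
where the fiber product is formed with $\ell_d$. The projection $\pi:\X\to Y_d$ is a double cover branched along the smooth divisor $\Lambda=\ell_d^{-1}(R_{d-1})$. Let $S\cong\Lambda$ be its ramification divisor.

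We claim that $p_0|_\Lambda$ is a submersion. Since $n\ge2$, it suffices to prove this for $r_{d-1}\circ r_d|_\Lambda$. At a point of $\Lambda\cap R_d$, (T1) gives $dr_d(T_\Lambda)=T_{R_{d-1}}$, and $r_{d-1}$ is \'etale on $R_{d-1}$. At the other points, $\Lambda$ is \'etale over $R_{d-1}\times_{Y_{d-2}}Y_{d-1}$. The latter is \'etale over its second factor by (T1). So $r_d|_\Lambda$ is \'etale there, and the claim follows.

Consequently $p_0\circ\pi$ is a submersion. Let $p:\X\to\B$ be the fibration given by its Stein factorization. Then $\B$ is \'etale over $Y_m$, so it has a negatively curved K\"ahler metric. The fibers of $p$ have dimension $n$.

By repeated use of (T2), $p_0$ is nonconstant on each component of each fiber of $\ell_d$. Hence
\[
(\ell_d,p_0):\Lambda\longrightarrow R_{d-1}\times Y_m
\]
is finite. Let $H$ be the pullback to $\B$ of an ample line bundle on $Y_m$. Since $N_S^2\cong\ell_d^*N_{R_{d-1}}$, (T3) shows that $N_S^{-1}\otimes p^*H$ is ample on $S$. So $\OO(S)\otimes p^*H^{-1}$ has a metric whose restriction to $S$ has negative curvature.

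Let $U\Subset U'\subset\B$ be open sets with $H$ trivial on $U'$. Over $U'$ we obtain a metric on $\OO(S)$ with negative curvature on $S$. Lemmas \ref{lem:cover} and \ref{lem:pert}, with $K=p^{-1}(\overline U)$, give a negatively curved K\"ahler metric
\[
\pi^*\omega_{Y_d}+\ep\ddb|\sigma|^2
\]
on $p^{-1}(U)$. This proves (ii). It also gives $H^0(X_b,T_\X|_{X_b})=0$, so $p$ is effectively parametrized.

If we use a global metric on $H$ instead, we obtain a metric on $\OO(S)$ with negative curvature on each $S\cap X_b$. The same formula, together with the second part of Lemma \ref{lem:pert}, then proves (i).

For (iii), choose a ramification point $y'$ of $Y_{d-2}^{++}\to Y_{d-1}$, with image $y$. Let $\nu\neq0$ be a vector in the kernel of the differential at $y'$. Then $(0,\nu)$ is a nowhere vanishing holomorphic section of $T_{\X/\B}$ along the compact curve $\ell_d^{-1}(y)\times\{y'\}$. Hence $T^*_{\X/\B}$ is not ample.
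\end{proof}

\begin{remark}\label{rem:nonpos}
By (T3) and Lemmas \ref{lem:cover} and \ref{lem:pert}, $Y^{++}_{d-2}$ has a negatively curved K\"ahler metric. So the submanifold $\X\subset Y_d\times Y_{d-2}^{++}$ has a K\"ahler metric of nonpositive holomorphic bisectional curvature.
\end{remark}

\subsection{Failure of nonpositivity}

We blow up the triple points of a moving arrangement of curves and pass to a branched cover, in the manner of Hirzebruch \cite{Hir}. The obstruction will come from the line bundle $\mathrm{pr}_1^*K_D\otimes\OO(\Delta)$ on the square of a curve $D$. Keel \cite[\S3]{Kee} showed that this bundle is not semiample by examining the first-order neighborhood of the diagonal $\Delta$. Step 5 below is a metric form of that idea.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
\textbf{Step 1: the construction.}
Let $D$ be a curve of genus $g\ge2$ with an automorphism $\tau$ without fixed points. Let $Z=D^+$, and let $\omega_Z$ be a negatively curved K\"ahler metric on it. The maps $y=\ell$ and $z=\tau\circ r$ are submersions $Z\to D$. The map $(y,z):Z\to D\times D$ is finite, and it is \'etale near $\{y=z\}$.

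Let $x:Z\times D\to D$ be the second projection, and consider the smooth divisors
\[
\Lambda_1=\{y=x\},\qquad\Lambda_2=\{z=x\},\qquad\Lambda_3=\{y=z\}.
\]
By Lemma \ref{lem:root}, $\OO(\Lambda_1+\Lambda_2+3\Lambda_3)$ has a fifth root on a connected finite \'etale cover $W$ of $Z\times D$. We keep the same notation on $W$. Any two of the $\Lambda_i$ meet transversally along the curve $\Sigma=\{x=y=z\}$, and $(x,y,z)$ is \'etale near $\Sigma$. The restrictions of $x$ to $\Sigma$ and to the $\Lambda_i$ are submersions.

Let $\hat W$ be the blow-up of $W$ along $\Sigma$, with exceptional divisor $E$. The strict transforms $\hat\Lambda_i$ are pairwise disjoint. The divisor $\hat\Lambda_1+\hat\Lambda_2+3\hat\Lambda_3$ is the total transform of $\Lambda_1+\Lambda_2+3\Lambda_3$ minus $5E$, so its line bundle has a fifth root. Let $\X\to\hat W$ be the normalization of the associated cyclic cover, with group $G=\mathbb Z/5$. It is smooth, totally ramified along divisors $R_i\cong\hat\Lambda_i\cong\Lambda_i$, and \'etale elsewhere.

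The map $x:\X\to D$ is a submersion. Let $p:\X\to\B$ be the fibration given by its Stein factorization. The curve $\B$ is \'etale over $D$, so it is hyperbolic. Let $\tilde E\subset\X$ be the preimage of $E$, and let $\mu:\X\to Z$ be the natural map.

Fix $b\in\B$, and put $\Gamma=\tilde E\cap X_b$ and $R=(R_1\cup R_2\cup R_3)\cap X_b$. The map $\mu|_{X_b}$ is \'etale outside $\Gamma\cup R$. In Steps 2 and 3 we construct a curvature form $\beta$ of $\OO_{X_b}(-\Gamma)$ such that
\begin{equation}\label{eq:goal}
Q_\beta(j)>0\quad\text{for all admissible jets $j$ in $X_b$ with $\mu_*j$ null.}
\end{equation}

\smallskip
\textbf{Step 2: the exceptional curves.}
On a fiber of $W\to D$, near a point of $\Sigma$, the three curves $\Lambda_i$ are lines through the origin in the coordinates $(y-x,z-x)$. After the blow-up they are three fibers of a disc bundle in $\OO_{\mathbb P^1}(-1)$. The complement of these fibers retracts onto a thrice-punctured sphere. So over this disc bundle our cover is pulled back from a cyclic cover of $\mathbb P^1$ of degree five with three branch points.

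Thus each component of $\Gamma$ has genus two. Moreover, a neighborhood of $\Gamma$ in $X_b$ is isomorphic to a neighborhood of the zero section in a negative line bundle over $\Gamma$. Give this bundle a squared norm $\varrho=|\zeta|^2e^{\varphi(\theta)}$ such that $\ddb\varphi$ has constant negative curvature. Here $\theta$ is a coordinate on $\Gamma$ and $\zeta$ is the fiber coordinate.

Let $\chi$ be a cutoff function equal to $1$ near $\Gamma$. The form
\[
\beta_0=\ddb\bigl(\chi\cdot(\log\varrho+\varrho+\varrho^2)\bigr)
\]
on $X_b\setminus\Gamma$ extends to a smooth curvature form of $\OO(-\Gamma)$. Its local potential near $\Gamma$ is $\varphi+\varrho+\varrho^2$. At a point of $\Gamma$, write $\delta=\delta_0+(A+A'\p_\theta)\p_\zeta+C\p_\zeta^2$, where $\delta_0$ involves only $\p_\theta$ and $\p_\theta^2$. Then
\[
\delta\bar\delta(\varphi+\varrho+\varrho^2)
=\delta_0\bar\delta_0\varphi
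+e^\varphi\bigl(|A+A'\varphi_\theta|^2+|A'|^2\varphi_{\theta\bar\theta}\bigr)
+4|C|^2e^{2\varphi},
\]
which is positive for $\delta\ne0$. After averaging over $G$, we may assume that $\beta_0$ is invariant. By compactness, $Q_{\beta_0}>0$ on all admissible jets over a neighborhood of $\Gamma$.

\smallskip
\textbf{Step 3: the ramification curves.}
The normal bundle $N_R$ of $R$ in $X_b$ has negative degree on each component. Indeed, in a fiber of $W\to D$, the components of $\Lambda_3$ have normal bundle $y^*T_D$. Those of $\Lambda_1$ and $\Lambda_2$ have self-intersection zero, and each passes through a blown-up point because $(y,z)$ is finite. So all strict transforms have negative self-intersection.

Near a point of $R$, take coordinates $(\zeta,\eta)$ in which $G$ fixes $\zeta$ and multiplies $\eta$ by fifth roots of unity. The vector $\p_\eta$ spans an eigenbundle in $T_{X_b}|_R$, which we identify with $N_R$. Away from $\Gamma$ we have $\mu=(\zeta,\eta^5)$ in suitable coordinates on $Z$. So a jet over $R\setminus\Gamma$ with $\mu_*j$ null has
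\[
\delta=(A+A'\p_\zeta)\p_\eta+C\p_\eta^2 .
\]
Let $\beta$ be an invariant closed form with invariant local potential $\phi$, and put $\nu_\beta=\hat\beta|_{N_R}$. Locally $\nu_\beta=\phi_{\eta\bar\eta}|_{\eta=0}$. Invariance eliminates the mixed terms, so for $\delta$ as above
\begin{equation}\label{eq:QR}
\delta\bar\delta\phi=(A+A'\p_\zeta)(\bar A+\bar A'\p_{\bar\zeta})\nu_\beta+|C|^2\phi_{\eta\eta\bar\eta\bar\eta}.
\end{equation}
The first term is positive for all $(A,A')\ne0$ exactly when $\nu_\beta$ is a metric of negative curvature on $N_R$. By Step 2, this holds for $\nu_{\beta_0}$ on the closure of a union $O\subset R$ of small discs around the finite set $R\cap\Gamma$.

We construct a metric $\nu$ of negative curvature on all of $N_R$ that agrees with $\nu_{\beta_0}$ near $R\cap\Gamma$. Start with any metric $\nu_1$ of negative curvature. Let $\psi$ be smooth on $R\setminus\Gamma$ and equal to $\log|\zeta|^2$ near each point of $R\cap\Gamma$, where $\zeta$ is centered at that point. For small $\ep>0$, the metric $\nu_2=e^{\ep\psi}\nu_1$ has negative curvature on $R\setminus\Gamma$ and tends to zero at $R\cap\Gamma$. Scale it so that $\nu_2>2\nu_{\beta_0}$ near $\p O$. On $O$, let $\log\nu$ be a regularized maximum \cite[I.5.18]{Dem} of $\log\nu_{\beta_0}$ and $\log\nu_2$. Outside $O$, put $\nu=\nu_2$.

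Let $\sigma$ be the canonical section of $\OO(R)$, and fix an invariant metric on this bundle. Choose an invariant function $\lambda$, vanishing near $\Gamma$, with $\lambda|d\sigma|^2=\nu-\nu_{\beta_0}$ along $R$. Then $\beta_1=\beta_0+\ddb(\lambda|\sigma|^2)$ satisfies $\nu_{\beta_1}=\nu$. Also $Q_{\beta_1}>0$ on admissible jets over some neighborhood $O'$ of $\Gamma$.

Finally, let $\chi'\ge0$ be an invariant function that vanishes near $\Gamma$ and equals $1$ outside $O'$. Put
\[
\beta=\beta_1+K\ddb(\chi'|\sigma|^4).
\]
The new term does not change $\nu_\beta$, and it adds $4K\chi'|d\sigma(\p_\eta)|^4$ to the coefficient of $|C|^2$ in \eqref{eq:QR}. For large $K$ this coefficient is positive on all of $R$. Since $\beta=\beta_0$ near $\Gamma$, we have proved \eqref{eq:goal}.

\smallskip
\textbf{Step 4: the relative K\"ahler form and effectivity.}
Fix a curvature form $\vartheta$ of $\OO_\X(-\tilde E)$. The form $\beta$ constructed on $X_b$ is the restriction of $\vartheta+\ddb f_b$ for some smooth function $f_b$ on $\X$. The normalized admissible jets that lie in fibers and have $\mu_*j$ null form a compact set. So \eqref{eq:goal} holds for $\vartheta+\ddb f_b$ on all fibers near $X_b$.

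Patch finitely many of the $f_b$ into a function $f$, using a partition of unity on $\B$. The partition functions are constant on the fibers, and $Q$ is linear. So $\vartheta+\ddb f$ satisfies \eqref{eq:goal} on every fiber. By Lemma \ref{lem:pert},
\[
\mu^*\omega_Z+\ep(\vartheta+\ddb f)
\]
is a relative K\"ahler form with negatively curved fibers for small $\ep>0$. This proves (i).

Suppose that a nonzero tangent vector of $\B$ lifts to a holomorphic section $V$ of $T_\X|_{X_b}$. The section $d\mu(V)$ of $\mu^*T_Z$ vanishes on every curve in $X_b$ not contracted by $\mu$, so it vanishes identically. Thus $dy(V)=0$, while $dx(V)\neq0$. But $y-x$ vanishes to order five along $R_1$, so $dy=dx$ at the points of $R_1\cap X_b$. This contradiction shows that $p$ is effectively parametrized.

\smallskip
\textbf{Step 5: the obstruction.}
Suppose that $\X$ has a Hermitian metric of nonpositive holomorphic bisectional curvature. The action of $G$ realizes $N_{R_1}$ as a holomorphic subbundle of $T_\X|_{R_1}$. Hence the line bundle
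\[
N_{R_1}^{-5}\cong N_{\hat\Lambda_1}^{-1}\cong N_{\Lambda_1}^{-1}\otimes\OO(\Sigma)
\cong(x,z)^*\bigl(\mathrm{pr}_1^*K_D\otimes\OO(\Delta)\bigr)
\]
on $\Lambda_1$ has a smooth metric with Chern form $\Theta\ge0$.

Near $\Sigma$, use $(x,z)$ as coordinates on $\Lambda_1$, with the same local coordinate of $D$ for both. For a real $(1,1)$-form $\alpha$ on $\Lambda_1$, define
\begin{align*}
I_x(\alpha)&=\int_\Sigma(\alpha_{x\bar x}+\alpha_{x\bar z})\,\ii\,dx\wedge d\bar x,\\
I_z(\alpha)&=\int_\Sigma(\alpha_{z\bar x}+\alpha_{z\bar z})\,\ii\,dx\wedge d\bar x .
\end{align*}
The integrands do not depend on the local coordinate of $D$, and $I_x+I_z=\int_\Sigma\alpha$. If $\alpha=\ddb h$, the integrands are constant multiples of $d(h_x\,dx)$ and $d(h_z\,dx)$ on $\Sigma$, so both integrals vanish. Thus $I_x$ and $I_z$ take the same values on all Chern forms of a given line bundle.

Let $e\geq1$ be the degree of $\Sigma\to\Delta$. For $\mathrm{pr}_1^*K_D$ we have $(I_x,I_z)=(e(2g-2),0)$. For $\OO(\Delta)$ we may use a Chern form invariant under the exchange of the factors. Since $\Delta^2=2-2g$, this gives $I_x=I_z=e(1-g)$. Hence
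\[
I_x(\Theta)=e(g-1)\ne0,\qquad \int_\Sigma\Theta=0 .
\]
As $\Theta\ge0$, the second equation shows that $\Theta$ vanishes on the tangent vector $\p_x+\p_z$ of $\Sigma$. By the Cauchy--Schwarz inequality, $\Theta_{x\bar x}+\Theta_{x\bar z}=0$ along $\Sigma$. So $I_x(\Theta)=0$, a contradiction.
\end{proof}

\end{document}
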